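\documentclass[titlepage,11pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}
\newcommand\blackslug{\hbox{\hskip 1pt \vrule width 4pt height 8pt depth 1.5pt \hskip 1pt}}
\newcommand\bbox{\hfill \quad \blackslug \bigbreak}
\def\LL{,\ldots,}
\newcommand{\mac}{\mathcal}
\newcommand{\val}{\operatorname{val}}
\newcommand{\dom}{\operatorname{dom}}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }

\title{Well-quasi-ordering infinite graphs of unbounded tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robertson and Seymour proved that finite graphs are well-quasi-ordered by minors, and Thomas proved the same for the infinite graphs that exclude a fixed finite planar graph $H$. Thomas' conjecture that all countable graphs are well-quasi-ordered remains open, even for rayless graphs.

We show that, among rayless graphs of bounded rank, it is enough to exclude infinitely many disjoint copies of $H$. These graphs may have any cardinality, they include all finite graphs, and there is no bound on their tree-width or on the size of their clique minors. In particular, for every $k$, the graphs without infinitely many disjoint $k$-vertex paths are well-quasi-ordered by minors, and the minor-closed classes that exclude some disjoint union of $k$-vertex paths are well-quasi-ordered by inclusion.
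\end{abstract}

\section{Introduction}

A {\em model} of a graph $G$ in a graph $G'$ assigns disjoint connected subgraphs of $G'$ (the {\em branch sets}) to the vertices of $G$, such that the branch sets of adjacent vertices are joined by an edge. If there is such a model, $G$ is a {\em minor} of $G'$. An infinite sequence $x_1,x_2,\ldots$ in a quasi-order is {\em bad} if $x_i\not\le x_j$ for all $i<j$, and a {\em well-quasi-order} ({\em wqo}) is a quasi-order with no bad sequence. For minors there are two main theorems, due to Robertson and Seymour~\cite{GM20} and to Thomas~\cite{thomas}:

\begin{thm}\label{gmt}
The finite graphs are well-quasi-ordered by the minor relation.
\end{thm}

\begin{thm}\label{thomasthm}
For every finite planar graph $H$, the graphs (finite or infinite) with no $H$ minor are well-quasi-ordered by the minor relation.
\end{thm}

The graphs in \ref{thomasthm} have a common bound on their tree-width. When $H$ is a forest they have a common bound on their line-width, the infinite version of path-width studied by Chudnovsky, Nguyen, Scott and Seymour~\cite{subtrees} and by Nguyen,~Scott and Seymour~\cite{linewidth}. What happens when there is no common bound? Uncountable graphs are not well-quasi-ordered~\cite{counter,komjath}, but Thomas~\cite{thomas} proposed:

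\begin{thm}\label{conj}
{\bf Conjecture:} The countable graphs are well-quasi-ordered by the minor relation.
\end{thm}

This is open even for {\em rayless} graphs, those with no infinite path. Georgakopoulos~\cite{agelos} showed that the rayless case is equivalent to the finite graphs being better-quasi-ordered. It implies that the minor-closed classes of finite graphs are well-quasi-ordered by inclusion, a statement that Robertson, Seymour and Thomas (quoted in~\cite{agelos}) thought ``hopelessly difficult'', and that underlies the theory of universal obstructions of Paul, Protopapas and Thilikos~\cite{ppt}.

Rayless graphs are classified by their rank~\cite{schmidt}, and we only need finite ranks. A graph has {\em rank} $0$ if it is finite, and has {\em rank at most $\rho$} if we can delete finitely many vertices so that every remaining component has rank at most $\rho-1$. We will show:

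\begin{thm}\label{mainthm}
Let $H$ be a finite planar graph and $\rho\ge 0$ an integer. The graphs of rank at most $\rho$ that do not contain infinitely many disjoint $H$ minors are well-quasi-ordered by the minor relation.
\end{thm}

Equivalently, for fixed $w$ and $\rho$, this is about the graphs of rank at most $\rho$ that have tree-width at most $w$ after deleting finitely many vertices. The number of deleted vertices is not bounded, and these graphs can contain $K_{n,\aleph_0}$ for arbitrarily large $n$. When $H$ is a path the bound on rank is automatic, and we obtain:

\begin{thm}\label{paths}
For every $k$, the graphs that do not contain infinitely many disjoint $k$-vertex paths are well-quasi-ordered by the minor relation.
\end{thm}

\begin{thm}\label{classes}
For every $k$, the minor-closed classes of finite graphs that exclude some disjoint union of $k$-vertex paths are well-quasi-ordered by inclusion.
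\end{thm}

We do not prove \ref{conj}, and at the end of the paper we explain where our method stops.

The closest earlier result is the hypergraph theorem that Robertson and Seymour~\cite{GM23} proved in order to settle Nash-Williams' immersion conjecture. It yields the case $k=2$ of \ref{paths}. In that case, after deleting a finite set $S$ we are left with isolated vertices, and an infinite set of them with the same neighbours behaves like an unordered hyperedge on $S$. In general, the components that remain have an internal structure, which distinguishes between an unbounded number of neighbours in $S$; and a model of infinitely many components must treat each of these neighbours in the same way throughout.

We deal with this in sections 2--4, thinking of the vertices of $S$ as colours. We describe each infinite coloured graph by a finite tree, and then use the Gr\"obner basis argument of Cohen~\cite{cohen} and Aschenbrenner and Hillar~\cite{ah} (see also~\cite{samsnowden}, and~\cite{aishi} for a recent application of leading terms to graph minors) to find an embedding that keeps different colours apart. In sections 5--7 we combine this with the finite part of the graph. That argument follows the plan of~\cite{GM23}, and uses the case of its main theorem for hyperedges of bounded size. In particular, we do not give a new proof of \ref{gmt}.

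We use standard facts about wqos freely: Higman's lemma~\cite{higman}; that every infinite sequence has an infinite increasing subsequence; that every subset has a finite set of members below all the others; and that every subset is a finite union of directed subsets. (A set is {\em directed} if every two members have an upper bound in the set.)

\section{Terms with coloured leaves}

A {\em signature} is a finite set of {\em symbols}, each with an integer called its {\em order}, and a finite list of integers called its {\em inputs}. A {\em term} is a finite rooted tree with a symbol at each node, such that a node whose symbol has inputs $s_1\LL s_n$ has $n$ children, listed from left to right, with symbols of orders $s_1\LL s_n$. The order of a node is that of its symbol, and the order of a term is that of its root. Each leaf has a {\em label}, an ordinal. Some symbols without inputs are declared to be {\em coloured}, and a leaf with such a symbol also has a {\em colour}, an integer. We write $t_v$ for the subterm of $t$ with root $v$.

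A node is {\em exposed} if it has the same order as the root and none of its ancestors has smaller order. An {\em embedding} of a term $t$ in a term $t'$ of the same order is defined recursively. It maps the root of $t$ to an exposed node $v$ of $t'$ with the same symbol, and embeds the subterm at each child of the root in the subterm at the corresponding child of $v$; and it maps each leaf to a leaf whose label is at least as large. For the moment, colours play no part. Embeddings can be composed, and they preserve the left-to-right order of the leaves.

The following is a form of Friedman's gap theorem~\cite{simpson} (see also~\cite{GM4}). We include the proof because the order of the children matters to us.

\begin{thm}\label{gap}
The terms over a fixed signature are well-quasi-ordered by embedding, even if their labels are taken from an arbitrary wqo.
\end{thm}
\Proof
We use induction on the number of orders that occur at nodes other than leaves. If there are none the result is clear, so let $s$ be the least. To {\em prune} a term means to replace each maximal subterm of order $s$ by a leaf, with a new symbol of order $s$, labelled by that subterm. If these labels come from a wqo, then the pruned terms form a wqo by the inductive hypothesis, and hence so do the original terms. Thus it suffices to show that the terms of order $s$ form a wqo.

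Suppose not, and choose a bad sequence of them that is minimal in the sense of Nash-Williams~\cite{nw}. Every subterm of order $s$ is at an exposed node, so the proper subterms of order $s$ of the terms in the sequence form a wqo. By pruning, the subterms at the children of the roots form a wqo. Since infinitely many roots have the same symbol, the sequence is not bad, a contradiction. This proves \ref{gap}.~\bbox

A {\em recolouring} is a map $\psi$ from a finite set of colours to the set of colours. It {\em respects} a set $F$ if $\psi(c)=c$ for all $c\in F\cap \dom\psi$. We write $t\le_\psi t'$ if there is an embedding of $t$ in $t'$ that maps every leaf with colour $c$ to a leaf with colour in $\psi^{-1}(c)$. We write $t\le t'$ if there is an embedding that preserves colours. By \ref{gap}, $\le$ is a wqo on the terms whose colours come from a fixed finite set. The next result needs no bound on the number of colours.

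\begin{thm}\label{generic}
Let $t_1,t_2,\ldots$ be terms over a fixed signature, and let $F_1,F_2,\ldots$ be finite sets of colours. Then there exist $i<j$ and a recolouring $\psi$ respecting $F_i$, such that $t_i\le_\psi t_j$ and $|\dom \psi|$ is at most the number of coloured leaves of $t_i$.
\end{thm}
\Proof
For each coloured leaf $u$, let $c(u)$ be its colour and let $\xi_u$ be an indeterminate. Let $\mac R_i$ be the ring of rational polynomials in the indeterminates of $t_i$, and for $q\in \mac R_i$ let $q(t_i)$ be the result of setting each $\xi_u=c(u)$. An embedding $\phi$ of $t_i$ in $t_j$ maps $\mac R_i$ into $\mac R_j$, by sending $\xi_u$ to $\xi_{\phi(u)}$. Let $I_i$ be the ideal of all $q\in \mac R_i$ such that $(\phi q)(t_j)=0$ for every $j>i$ and every embedding $\phi$ of $t_i$ in $t_j$. Define
$$p_i=\prod_{u,v:\, c(u)\ne c(v)}(\xi_u-\xi_v)\ \cdot\ \prod_u\ \prod_{f\in F_i\setminus\{c(u)\}}(\xi_u-f),$$
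where $u,v$ range over the coloured leaves of $t_i$. If $(\phi p_i)(t_j)\ne 0$, then setting $\psi(c(\phi(u)))=c(u)$ defines a recolouring as required. So we may assume that $p_i\in I_i$ for all $i$. Note that $p_i(t_i)\ne 0$.

Order the monomials of $\mac R_i$ lexicographically, using the left-to-right order of the leaves. This is a well-order, and embeddings preserve it. Choose a monic $q_i\in I_i$ with $q_i(t_i)\ne 0$, with leading monomial $m_i$ as small as possible. Give each coloured leaf of $t_i$, as a second label, its exponent in $m_i$. By \ref{gap} there exist $i<j$ and an embedding $\phi$ of $t_i$ in $t_j$ such that $\phi m_i$ divides $m_j$. Let
$$q=q_j-\frac{m_j}{\phi m_i}\,\phi q_i.$$
Since embeddings can be composed, $\phi q_i\in I_j$, and so $q\in I_j$. Since $q_i\in I_i$, we have $(\phi q_i)(t_j)=0$, and so $q(t_j)\ne 0$. But the leading monomial of $q$ is smaller than $m_j$, a contradiction. This proves \ref{generic}.~\bbox

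\section{Describing a set of terms by one term}

For sets of terms, $\mac T\le_\psi\mac T'$ means that for each $t\in\mac T$ there exists $t'\in \mac T'$ with $t\le_\psi t'$. We define $\mac T\le \mac T'$ similarly, and say $\mac T,\mac T'$ are {\em equivalent} if $\mac T\le\mac T'$ and $\mac T'\le \mac T$. We will describe every set of terms, up to equivalence, by a finite recursive expression. (Goubault-Larrecq and Schmitz~\cite{gs} use similar expressions for trees without the gap condition.)

Let $\Sigma$ be a signature. By doubling, we may assume that all its orders and inputs are even. Let $\Sigma^+$ be obtained by adding, for each $s$ among these numbers:
\begin{itemize}
\item a {\em variable} $x_s$, with order $s$ and no inputs (its label is always zero);
\item a symbol $+_s$, with order $s$ and inputs $s,s$;
\item a symbol $\mu_s$, with order $s$ and input $s-1$; and a symbol $\nu_s$, with order $s-1$ and input $s$.
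\end{itemize}
The {\em value} $\val(p)$ of a term $p$ over $\Sigma^+$ is a set of terms over $\Sigma$ and the variables, defined as follows. If $p$ is a leaf with symbol in $\Sigma$ and label $\beta$, its value is the set of copies of $p$ with labels less than $\beta$. The value of $x_s$ is $\{x_s\}$. For the other $\sigma\in\Sigma$, the value of $\sigma(p_1\LL p_n)$ is the set of all $\sigma(t_1\LL t_n)$ with each $t_i\in\val(p_i)$. The value of $p+_sq$ is $\val(p)\cup\val(q)$, and the value of $\mu_sp$ is $\val(p)$. Finally, the value of $\nu_sp$ is the {\em $s$-closure} of $\val(p)$: the smallest set $\mac V$ containing every term obtained from a member of $\val(p)$ by replacing each occurrence of $x_s$ by some member of $\mac V$.

We say $p$ is a {\em program} if the value of each subterm $q$ is nonempty, and involves no variable $x_s$ with $s$ greater than the order of $q$.

\begin{thm}\label{sound}
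If $p,p'$ are programs and $p\le_\psi p'$, then $\val(p)\le_\psi\val(p')$.
\end{thm}
\Proof
We use induction on the size of $p$. Let the root of $p$ be mapped to $v$. We claim first that $\val(p)\le_\psi \val(p'_v)$. This is immediate from the inductive hypothesis unless the symbol at the root is some $\nu_s$. In that case we need the following.
\\
\\
(1) {\em If $\mac P\le_\psi\mac P'$ are sets of terms of order $s$, and the $s$-closure of $\mac P'$ is nonempty, then the same relation holds between their $s$-closures.}
\\
\\
Let $t$ be obtained from $K\in\mac P$ by substituting terms $a_1\LL a_n$ for the occurrences of $x_s$. Inductively, $a_l\le_\psi a_l'$ for some $a_l'$ in the $s$-closure of $\mac P'$. Choose $K'\in \mac P'$ with $K\le_\psi K'$. In $K'$, substitute $a_l'$ for the image of the $l$th occurrence, and any member of the closure for the other occurrences of $x_s$. This proves (1).

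\bigskip

Let $p$ have order $o$, and let $s\in\{o,o+1\}$ be even. Let $t\in\val(p)$, and choose $t'\in \val(p'_v)$ with $t\le_\psi t'$. We move up from $v$ to the root of $p'$, enlarging $t'$ to a member of the value of the current subterm. At a symbol of $\Sigma$ we add this symbol, which has order at least $s$, with arbitrary values for its other children. At $+_r$ or $\mu_r$ we do nothing. At $\nu_r$ we substitute for the occurrences of $x_r$; here $r-1\ge o$, so $t$ does not contain $x_r$ and its embedding is not affected. We finish with a member of $\val(p')$ in which the image of the root of $t$ is exposed. This proves \ref{sound}.~\bbox

\begin{thm}\label{exists}
Every nonempty set of terms over $\Sigma$, all of the same order and with finitely many colours altogether, is equivalent to the value of a program of that order, using only those colours.
\end{thm}
\Proof
A {\em family} is a nonempty set of terms over $\Sigma$ and the variables, all of the same order and using only the given colours, such that every proper ancestor of a leaf $x_q$ has order greater than $q$. We give a recursive construction of a program for each family.

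Let $\mac T$ be a family of order $s$. We divide it into finitely many sets, and combine programs for these sets using $+_s$. The members of $\mac T$ that are leaves with a given symbol and colour are described by one leaf. By \ref{gap}, the members that are not leaves form a finite union of directed sets. Let $\mac D$ be one of these sets. Its members contain no $x_q$ with $q\ge s$.

Let $\mac I$ be the set of terms that are $\le$ some member of $\mac D$. For terms $K,t$ of order $s$, let $K[t]$ be obtained from $K$ by replacing every $x_s$ by $t$. Say $K$ is {\em safe} if $K[t]\in \mac I$ for all $t\in\mac D$. By \ref{gap} there are unsafe terms $K_1\LL K_n$ such that every unsafe term is above one of them. Since $\mac D$ is directed, there exists $u\in\mac D$ with $K_l[u]\notin\mac I$ for all $l$. Thus $K$ is safe whenever $K[u]\in\mac I$.

Say a node $v$ of $t\in\mac D$ is {\em heavy} if it is exposed and $u\le t_v$. The {\em slice} at a heavy node $v$ is obtained from $t_v$ by replacing with $x_s$ each maximal proper subterm whose root is heavy. Let $\mac P$ be the set of all slices of members of $\mac D$.
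\\
\\
(1) {\em $\mac D$ is equivalent to the $s$-closure of $\mac P$.}
\\
\\
If $K$ is the slice of $t$ at $v$, then $K[u]\le t_v\le t$, and so $K$ is safe. Since $\mac D$ is directed, it follows by induction that the $s$-closure of $\mac P$ is included in $\mac I$. Conversely, every member of $\mac D$ is below some $t\in\mac D$ with $u\le t$, and $t$ can be assembled from its slices. This proves (1).

\bigskip

Divide $\mac P$ according to the symbol at the root, and according to whether $x_s$ occurs. Order each part by comparing the subterms at corresponding children of the root, and write it as a finite union of sets that are directed in this order. Each of these sets is equivalent to $\{\sigma(t_1\LL t_n):t_i\in\mac T_i\}$, where $\sigma$ is its root symbol and $\mac T_i$ is its set of subterms at the $i$th child. Each $\mac T_i$ is a family, because an exposed ancestor of a heavy node is heavy. We call the families arising in this way the {\em successors} of $\mac T$; there are finitely many.

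Given programs for the successors, we obtain a program $p$ with value equivalent to $\mac P$. Some slice does not contain $x_s$, so the same is true for some member of $\val(p)$, and hence $\val(\nu_sp)\ne\emptyset$. Thus $\mu_s\nu_sp$ is a program, and its value is equivalent to $\mac D$, by (1) and step (1) of \ref{sound}. It remains to show:
\\
\\
(2) {\em The recursion terminates.}
\\
\\
If not, then by K\"onig's lemma there are families $\mac T_1,\mac T_2,\ldots$, each a successor of the previous one. Let $u_n\in\mac T_n$ be the term $u$ used in passing from $\mac T_n$ to $\mac T_{n+1}$. Let $s$ be the least order that occurs infinitely often; we may assume that no smaller order occurs. Let $n<m$, where $\mac T_n,\mac T_m$ both have order $s$. Since $u_m$ contains no $x_q$ with $q\ge s$, no part of it was cut off in forming slices at steps $n\LL m-1$. Tracing it back, we find that $u_m$ is the subterm at an exposed node $v$ of a member of $\mac T_n$, where $v$ belongs to a slice and is not the root of that slice. So $v$ is not heavy, and $u_n\not\le u_m$. This gives a bad sequence, contrary to \ref{gap}. This proves (2), and hence proves \ref{exists}.~\bbox

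\section{Coloured graphs}

A {\em coloured graph} is a graph with a specified finite stable set of vertices, called its {\em colours} and named by integers. Its {\em body} is the subgraph obtained by deleting the colours. It has {\em type $(w,\rho)$} if its body has rank at most $\rho$, and every finite minor of its body has tree-width at most $w$. We write $G\le_\psi G'$ if the body of $G$ has a model in the body of $G'$, such that whenever $v$ is adjacent to a colour $c$, some vertex in the branch set of $v$ is adjacent to a colour in $\psi^{-1}(c)$. We write $G\le G'$ if this holds when $\psi$ is the identity. By a {\em component} of a coloured graph we mean a component of its body, together with its edges to the colours.

A {\em gadget} is a coloured graph with non-null body, such that every component is adjacent to every colour, and every component $C$ satisfies $C\le C'$ for infinitely many components $C'$. We denote the cardinality of the set of such $C'$ by $m(C)$. The first lemma is a standard argument.

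\begin{thm}\label{inject}
Let $K$ be a gadget whose components form a wqo under $\le$, and let $K'$ be a coloured graph. Suppose that for each component $C$ of $K$, at least $m(C)$ components $C'$ of $K'$ satisfy $C\le_\psi C'$. Then $K\le_\psi K'$.
\end{thm}
\Proof
Let $\lambda$ be an infinite cardinal. Among the components $C$ with $m(C)<\lambda$, there are finitely many that are below all the others, and so there are fewer than $\lambda$ such components altogether. Similarly, at most $\lambda$ components have $m(C)=\lambda$. Hence we can well-order the components so that each $C$ has fewer than $m(C)$ predecessors, and then choose distinct images for them greedily. This proves \ref{inject}.~\bbox

\begin{thm}\label{decomp}
Suppose that $\rho=0$, or that for every finite set of colours, the coloured graphs of type $(w,\rho-1)$ with these colours form a wqo. Let $G$ have type $(w,\rho)$, with set of colours $S$. Then there is a finite set $X$ of vertices of its body, such that $G$ is the union of $G[X\cup S]$ and finitely many gadgets, with colours in $X\cup S$, with disjoint bodies that avoid $X\cup S$, and with components of type $(w,\rho-1)$.
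\end{thm}
\Proof
We use induction on $\rho$; for $\rho=0$ let $X$ be the whole body. Delete a finite set from the body so that all components have rank at most $\rho-1$, and regard the deleted vertices as colours. Group the components according to their sets of neighbours. In each group, only finitely many components are below only finitely many others, since the group is a wqo. Apply the inductive hypothesis to these exceptional components. The rest of each group is null or a gadget. This proves \ref{decomp}.~\bbox

The {\em skeleton} of a hypergraph is the graph on the same vertex set in which two vertices are adjacent if some edge contains both. The {\em boundary} of a set of edges is the set of vertices that belong both to one of these edges and to some other edge.

A {\em branch-decomposition} is a tree with all degrees one or three, whose leaves are the edges of the hypergraph. Each edge of this tree partitions the edges of the hypergraph into two sets, and its {\em width} is the size of their boundary. If the skeleton has tree-width at most $w$, then there is a branch-decomposition with all widths at most $w+1$. By a theorem of Geelen, Gerards and Whittle~\cite{ggw} and Menger's theorem, we can choose it to be {\em linked}: for every two edges $f,g$ of the tree, if all edges on the path between them (including $f,g$) have width at least $s$, then there are $s$ disjoint paths of the skeleton between the two corresponding boundaries.

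\begin{thm}\label{code}
For all $w,\rho$ there is a signature, and for each coloured graph $G$ of type $(w,\rho)$ a term $\tau(G)$ of order zero using only the colours of $G$, such that $\tau(G)\le_\psi\tau(G')$ implies $G\le_\psi G'$.
\end{thm}
\Proof
We use induction on $\rho$. By \ref{gap}, the inductive hypothesis implies the hypothesis of \ref{decomp}.
\\
\\
(1) {\em There is a signature with the following property. To each gadget $K$ with components of type $(w,\rho-1)$, and each list $B$ of at most $w+1$ of its colours, we can assign a term $\pi(K,B)$ of order zero, using only its colours not in $B$. If $|B|=|B'|$ and $\pi(K,B)\le_\psi\pi(K',B')$, then $K\le_{\psi'}K'$, where $\psi'$ maps $B'$ to $B$ in order and otherwise agrees with $\psi$.}
\\
\\
For each component $C$ of $K$, take the term $\tau(C)$ given by the inductive hypothesis. Replace each leaf whose colour is the $l$th member of $B$ by an uncoloured leaf with the same label, whose symbol records $l$ and the old symbol. Add a new root of order zero, with a new symbol, whose children are this term and a new leaf with label $m(C)$. Let $\pi(K,B)$ be a program for the set of all the resulting terms, as in \ref{exists}. If $\pi(K,B)\le_\psi\pi(K',B')$, then by \ref{sound}, for each component $C$ of $K$ there is a component $C'$ of $K'$ with $m(C)\le m(C')$ and $C\le_{\psi'}C'$. So $K\le_{\psi'}K'$ by \ref{inject}. This proves (1).

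\bigskip

Now let $G$ have type $(w,\rho)$, and take $X$ and the gadgets as in \ref{decomp}. Make a hypergraph on $X$ with the following edges:
\begin{itemize}
\item each edge of $G[X]$;
\item an edge $\{v\}$ for each edge of $G$ between some $v\in X$ and a colour of $G$;
\item for each gadget, the set of its colours that belong to $X$; and
\item two further edges $\{v\}$ for each $v\in X$, and two empty edges.
\end{itemize}
Its skeleton is a minor of the body of $G$, because each gadget has infinitely many components, each adjacent to all its colours. For the same reason, disjoint paths in the skeleton can be converted into disjoint paths of the body, running through the corresponding edges and gadgets. In particular, every edge of the hypergraph has size at most $w+1$.

Take a linked branch-decomposition with widths at most $w+1$. Delete the leaf of one of the empty edges, and root the tree at its neighbour. Each node has a set of edges below it; the {\em order} of the node is the size of the boundary of this set. We list each boundary, working down from the root. If $v$ has order $s$, and its nearest proper ancestor $u$ of order at most $s$ exists and has order exactly $s$, we choose $s$ disjoint paths between the two boundaries, and list the boundary of $v$ so that these paths join corresponding members. The paths use only edges that are below $u$ and not below $v$. Otherwise we list the boundary arbitrarily. By concatenation, such paths exist whenever $v$ is exposed in the subtree at $u$.

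We make this tree into a term $\tau(G)$, using symbols different from those in (1). The symbol at an internal node records the lengths of its list and of its children's lists, and which members of these lists are equal. The symbol at a leaf records which kind of edge it represents, and an edge of the second kind is given its colour. At a leaf that represents a gadget $K$, with list $B$, we use a symbol with one input, and attach $\pi(K,B)$ as its child.

Suppose that $\tau(G)\le_\psi\tau(G')$, and let $u,u'$ be nodes of the two branch-decompositions such that the subterm at $u$ is embedded in the subterm at $u'$. We claim that the part of $G$ below $u$ has a model in the part of $G'$ below $u'$, that treats the colours as required, and such that the branch set of each boundary vertex contains the corresponding boundary vertex. Let $v$ be the image of $u$. There is such a model in the part below $v$: at a leaf this is clear or follows from (1), and at an internal node we take the union of the models for the two children. We extend it along the paths from the boundary of $v$ to that of $u'$. This proves the claim, and applying it at the roots proves \ref{code}.~\bbox

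Renaming the colours of $G$ and of $\tau(G)$ in the same way preserves the property in \ref{code}. Let $N(G)$ be the number of coloured leaves of $\tau(G)$; we regard this as unchanged by renaming. From \ref{generic} and \ref{code} we deduce:

\begin{thm}\label{colourthm}
Let $G_1,G_2,\ldots$ be coloured graphs of type $(w,\rho)$, and let $F_1,F_2,\ldots$ be finite sets of colours. Then there exist $i<j$ and a recolouring $\psi$, from colours of $G_j$ to colours of $G_i$, such that $\psi$ respects $F_i$, $|\dom\psi|\le N(G_i)$, and $G_i\le_\psi G_j$.
\end{thm}

In particular, the coloured graphs of type $(w,\rho)$ with a fixed set of colours form a wqo, and so the conclusion of \ref{decomp} always holds. Also, \ref{inject} implies:

\begin{thm}\label{absorb}
Let $K$ be a gadget of type $(w,\rho)$, and let $K^\omega$ be the union of countably many copies of $K$, sharing their colours and otherwise disjoint. Then $K^\omega\le K$.
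\end{thm}

\section{Patches}

Let $Z$ be a finite set, whose members we call {\em apex vertices}. A {\em patch} $e$ is a graph whose vertex set includes $Z$, together with a finite set $V(e)$ of other vertices, its {\em ends}. It is {\em free} if for every partition of $V(e)$, there are disjoint connected subgraphs of $e\setminus Z$, one including each class. Thus a single vertex, a single edge, and a gadget (with its colours as ends) are free patches, when we add $Z$ as isolated vertices. From now on, patches are free.

A {\em system} is a finite set $E$ of edge-disjoint patches, any two meeting only in common ends and in $Z$. We regard it as a hypergraph on the set $V(E)$ of all the ends. Since patches are free, disjoint connected subgraphs of its skeleton can be converted into disjoint connected subgraphs of the union of the patches, avoiding $Z$.

A system comes with a list $R$ of distinct members of $V(E)$, its {\em roots}. We write $E\preceq E'$ if the two systems have the same number of roots, and the union of $E$ has a model in the union of $E'$ such that the branch set of each root contains the corresponding root, and the branch set of each apex vertex contains that vertex. We compare patches in the same way, using their ends as roots. When the number of roots is bounded, whether a set of systems is a wqo does not depend on how the roots are listed, since two choices differ by a fixed permutation on an infinite subsequence.

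For $X\subseteq E$, let
$$\partial X=V(X)\cap V(E\setminus X),\qquad b(X)=\partial X\cup (R\cap V(X)),\qquad \kappa(X)=|b(X)|.$$
A {\em piece} of $E$ is a subset $X$, regarded as a system with roots $b(X)$. For subsets of $X$, the function $b$ is the same whether computed in $X$ or in $E$. For every set $Y$ of vertices, each of the functions $f(X)=|\partial X\setminus Y|$ and $f(X)=|b(X)\setminus Y|$ satisfies
$$f(X)+f(X')\ge \max\big(f(X\cap X')+f(X\cup X'),\ f(X\setminus X')+f(X'\setminus X)\big).$$
For $e\in U\subseteq E$, the {\em $f$-hull of $e$ in $U$} is the smallest set that minimizes $f$ among the sets $X$ with $e\in X\subseteq U$. The displayed inequality shows that this is well-defined. We say $X\subseteq U$ is {\em tight in $U$} if $\kappa(X')\ge\kappa(X)$ whenever $X\subseteq X'\subseteq U$. Thus $\kappa$-hulls in $U$ are tight in $U$.

\begin{thm}\label{hulls}
The following hold:
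\begin{itemize}
\item Every two $f$-hulls in $U$ are nested or disjoint.
\item If $X$ is tight in $P$, and $P$ is tight in $U$, then $X$ is tight in $U$.
\item If $X\subseteq U$, and $\kappa(X')\ge n$ whenever $X\subseteq X'\subseteq U$, then there are $n$ disjoint paths between $b(X)$ and $b(U)$ in the skeleton, using only patches in $U\setminus X$.
\item If $Y\subseteq V(E)$ and $f(X)=|b(X)\setminus Y|$, and $X$ is an $f$-hull, then the union of the patches in $X$, with $Y$ deleted, is a free patch with set of ends $b(X)\setminus Y$.
\end{itemize}
\end{thm}
\Proof
Let $X,X'$ be the hulls of $e,e'$. If $e'\in X$, then $f(X\cup X')\ge f(X)$, so $f(X\cap X')\le f(X')$ and $X'\subseteq X$. If $e'\notin X$ and $e\notin X'$, then $X\setminus X'$ and $X'\setminus X$ are also minimizers, and so $X\cap X'=\emptyset$. This proves the first statement. For the second, if $X\subseteq X'\subseteq U$ then
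$$\kappa(X')\ge \kappa(X'\cap P)+\kappa(X'\cup P)-\kappa(P)\ge\kappa(X).$$
The third is Menger's theorem. For the fourth, let $X$ be the hull of $e$. By Menger's theorem again, there are disjoint paths from all of $b(X)\setminus Y$ to $V(e)$, avoiding $Y$ and using only patches in $X\setminus \{e\}$; and we can join up their ends as we wish in $e$. This proves \ref{hulls}.~\bbox

To {\em contract} a $\kappa$-hull $X$ means to replace it by the one patch that is its union, with set of ends $b(X)$. We need the following case of a theorem of Robertson and Seymour~\cite[1.6]{GM23}.

\begin{thm}\label{rs}
Let $a$ be an integer. For each $i\ge1$, let $G_i$ be a finite hypergraph, in which each edge is a list of between one and $a$ distinct vertices, and has a label from a fixed wqo. Then there exist $i<j$, disjoint nonempty sets $\eta(v)\subseteq V(G_j)\;(v\in V(G_i))$, each inducing a connected subgraph of the skeleton of $G_j$, and an injection $\eta:E(G_i)\to E(G_j)$, with the following property. For each edge $e=(v_1\LL v_n)$ of $G_i$, the edge $\eta(e)$ has length $n$, its label is at least that of $e$, and its $l$th vertex belongs to $\eta(v_l)$ for $1\le l\le n$.
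\end{thm}

\begin{thm}\label{bounded}
If a set of patches with a bounded number of ends is a wqo, then so is the set of all systems with a bounded number of roots that are made from these patches.
\end{thm}
\Proof
Patches with no ends can be handled by Higman's lemma. Label each of the other patches by itself, add the list of roots as an edge with a label of its own, and apply \ref{rs}. The ends of each $\eta(e)$ lie in distinct sets $\eta(v)$, so these patches are not needed to make the sets $\eta(v)$ connected; and the other patches are free. This proves \ref{bounded}.~\bbox

We say a set $W$ of vertices of a graph is {\em linked to} a set $B$ if there are $|W|$ disjoint paths from $W$ to $B$. The next lemma is close to one in~\cite{GM23}, but it has a quick proof using important separators.

\begin{thm}\label{important}
For every $m$ there exists $y$ with the following property. Let $W$ be linked to $B$ in a finite graph $\Gamma$, with $|W|\le m$. Then there exists $Y_0\supseteq W$ with $|Y_0|\le y$, such that for every $X\subseteq V(\Gamma)\setminus Y_0$ with $|X|\le m$, if $X$ is linked to $B\setminus Y_0$ in $\Gamma\setminus Y_0$ then $W\cup X$ is linked to $B$ in $\Gamma$.
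\end{thm}
\Proof
Add a vertex $s$ adjacent to $W$ and a vertex $t$ adjacent to $B$. For each set $S\subseteq V(\Gamma)$ separating $s$ from $t$, let $A(S)$ be the set of vertices that can be reached from $s$ avoiding $S$. By a theorem of Marx~\cite{marx}, as improved in~\cite{cll}, there is a set of at most $4^{2m}$ such separators, each of size at most $2m$, such that for every separator $S$ of size at most $2m$, one of them, $S'$ say, satisfies $A(S)\subseteq A(S')$. Let $Y_0$ be the union of $W$ and these separators.

Suppose that $S$ separates $W\cup X$ from $B$, with $|S|<|W|+|X|$. Let $S_1\subseteq S$ be minimal separating $s$ from $t$; thus $|S_1|\ge |W|$. Choose $S'\subseteq Y_0$ as above with $A(S_1)\subseteq A(S')$. Every vertex of $S_1$ has a neighbour in $A(S_1)$, and so every path from $S_1$ to $B$ meets $S'$. Hence $S\setminus S_1$, which has fewer than $|X|$ vertices, separates $X$ from $B$ in $\Gamma\setminus Y_0$. This proves \ref{important}.~\bbox

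\section{Finding an anchor}

Next we show that, in a bad sequence, we can locate the badness at one large patch in each system. This takes the place of the tree-decomposition theorem of~\cite{GM18}.

\begin{thm}\label{anchor}
Let $E_1,E_2,\ldots$ be a bad sequence of systems, each with $r_0$ roots, and let $\theta>r_0$. Call a patch {\em large} if it has at least $\theta$ ends. Suppose that the patches of these systems that are not large form a wqo, and so do the pieces with fewer than $r_0$ roots. Then there is a bad sequence of pieces $Q_1,Q_2,\ldots$, all with the same number $r<\theta$ of roots, and there are large patches $z_n\in Q_n$, such that:
\begin{itemize}
\item if $Q_n$ is a piece of $E_j$, there are $r_0$ disjoint paths in the skeleton of $E_j$ from its roots to $b(Q_n)$, using no patch of $Q_n$;
\item $b(Q_n)$ is linked to $V(z_n)$ in the skeleton of $Q_n$; and
\item the pieces $X$ with $\kappa(X)<\theta$ that are tight in some $Q_n\setminus\{z_n\}$ form a wqo.
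\end{itemize}
\end{thm}
\Proof
Say a bad sequence of pieces $P_1,P_2,\ldots$, each with $r$ roots, is {\em suitable} if $r_0\le r<\theta$, each $P_n$ satisfies the first bullet, and the pieces with fewer than $r$ roots that are tight in some $P_n$ form a wqo. The given sequence is suitable. Choose a suitable sequence with $r$ maximum.

Among the pieces with $r$ roots that are tight in some $P_n$, choose a bad sequence $Q_1,Q_2,\ldots$ that is minimal in the sense of Nash-Williams, measuring a piece by its number of patches. By \ref{hulls}, this sequence is also suitable. If $X$ is tight in $Q_n$ and $\kappa(X)=r$, then $X\preceq Q_n$ for an appropriate listing of its roots, by the third statement of \ref{hulls}. So by minimality:
\\
\\
(1) {\em The pieces $X$ with $\kappa(X)\le r$, such that for some $n$, $X$ is tight in $Q_n$ and $X\ne Q_n$, form a wqo.}
\\
\\
(2) {\em For all but finitely many $n$, there is a large patch $z_n\in Q_n$ whose $\kappa$-hull in $Q_n$ is $Q_n$.}
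\\
\\
If $Q_n$ has no such patch, contract the maximal members of the set of $\kappa$-hulls of its large patches; these are disjoint, by \ref{hulls}. By (1), all the resulting systems are made from a wqo of patches with fewer than $\theta$ ends, and so by \ref{bounded} there are only finitely many of them in our bad sequence. This proves (2).

\bigskip

Discard the exceptions. Every subset of $Q_n$ containing $z_n$ has $\kappa$ at least $r$, and so the second bullet holds. Suppose that the third does not, and choose $r'<\theta$ minimum such that there is a bad sequence of pieces with $r'$ roots, each tight in some $Q_n\setminus\{z_n\}$. If $P$ is one of these pieces, every set between $P$ and $Q_n$ has $\kappa$ at least $\min(r,r')$. If $r'\le r$, it follows that $P$ is tight in $Q_n$, contrary to (1). So $r'>r$, and there are $r$ disjoint paths from $b(Q_n)$ to $b(P)$ using only patches in $Q_n\setminus P$; and hence $P$ satisfies the first bullet. From the minimality of $r'$ and the second statement of \ref{hulls}, this new sequence is suitable, contrary to the maximality of $r$. This proves \ref{anchor}.~\bbox

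\section{The main proof}

Fix $w,\rho$. A {\em stage} consists of a finite set $Z$ of apex vertices, an integer $a$, and a bad sequence of systems, all with the same number of roots, such that:
\begin{itemize}
\item the patches with at most $a$ ends form a wqo; and
\item every patch with more than $a$ ends is a gadget of type $(w,\rho)$, with its colours as its ends and with the vertices of $Z$ isolated.
\end{itemize}
We name the ends by integers, so that corresponding roots of different systems have the same name, and all other ends have distinct names. When we pass from one stage to another, a root that was already a root keeps its name, and new roots are given names not used before. This may require passing to a subsequence, so that the old roots occupy the same positions in all the lists. More generally, we will pass to subsequences without comment whenever there are only finitely many possibilities for some pattern. Note that giving the systems more roots keeps a sequence bad.

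\begin{thm}\label{nostage}
There is no stage.
\end{thm}
\Proof
Suppose there is one. We will find a patch $g$ in one of its systems, and a new stage in which $g$ is excluded, in a sense made precise in (2) and (4) below. Then we will show that this cannot be repeated for ever.

The patches with no ends form a wqo, so by Higman's lemma we may delete them and still have a bad sequence. Among all bad sequences of pieces with a constant number of roots, choose one with this number $r_0$ minimum. We may assume that this is our sequence. Call it $E_0,E_1,E_2,\ldots$, and let $R_0$ be the set of names of its roots.

Let the patches of $E_0$ be $g_1\LL g_t$. Say $g_l$ is {\em small} if it has at most $a$ ends, and {\em big} otherwise. Let $h$ be at least the number of ends of each small $g_l$, and at least $N(g_l)$ for each big $g_l$. Let $m=r_0+th$, let $y$ be as in \ref{important}, and choose $\theta>\max(a,2(y+m))$. The gadgets of type $(w,\rho)$ with fewer than $\theta$ ends form a wqo, by \ref{colourthm}. So we may apply \ref{anchor} to $E_1,E_2,\ldots$, to obtain pieces $Q_n$ and patches $z_n$.

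We now work in one of these pieces, and call it $Q$. We write $z$ for its patch $z_n$, $R$ for its set of roots, and $\Gamma$ for its skeleton; and $\partial$ is computed in $Q$. Let $Q$ be a piece of $E_j$. Take the paths in the first bullet of \ref{anchor}, stopping each at its first vertex in $R$, and let $W_0\subseteq R$ be the set of these vertices. Every root of $E_j$ that is in $V(Q)$ belongs to $W_0$, and its path is trivial. Since $R$ is linked to $V(z)$, each $X\subseteq Q\setminus\{z\}$ satisfies $|R\cap V(X)|\le|\partial X|$, and so
$$\kappa(X)\le 2|\partial X|. \eqno(*)$$

A {\em host} for a small patch $g$ is a patch $f\in Q$ such that $g\preceq f$ for some listing of its ends. Its {\em terminals} are the ends of $f$. A {\em host} for a big patch $g$ is a pair $(e,\psi)$, where $e\in Q$ is large, and $\psi$ is a recolouring from ends of $e$ to ends of $g$ that respects $R_0$, with $|\dom\psi|\le N(g)$ and $g\le_\psi e$. Its {\em terminals} are the members of $\dom\psi\setminus R_0$.
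\\
\\
(1) {\em It is not possible to choose hosts for all of $g_1\LL g_t$, such that $W_0$ and their sets of terminals are pairwise disjoint, and the union of these sets is linked to $V(z)$ in $\Gamma$.}
\\
\\
Suppose that it is possible, and choose the corresponding paths. Each vertex in the union is associated with a vertex of $V(E_0)$: a member of $W_0$ with the root its path came from, an end of a small host with the corresponding end of the small patch, and a terminal $c$ of $(e,\psi)$ with $\psi(c)$. The hosts of the small patches are distinct and not large, and our paths do not use them, because all their ends are first vertices of different paths. By \ref{absorb}, we may regard each large patch as the union of infinitely many copies of itself. We use one copy for each big patch that it hosts, one for the paths that pass through it, and, in the case of $z$, one for the next step.

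For each $v\in V(E_0)$, take the union of the paths starting at vertices associated with $v$, and join their last vertices by a component of $z$ reserved for $v$. If $v$ is a root, add its path from the root of $E_j$. Together with the models inside the hosts, this shows that $E_0\preceq E_j$, a contradiction. This proves (1).

\bigskip

Choose hosts for $g_1,g_2,\ldots$ in turn, maintaining the conditions in (1), until we reach a patch $g$ for which this is impossible. We may assume that $g$ is the same for all $Q_n$. Let $W$ be the union of $W_0$ and the terminals chosen so far, and let $Y_0$ be as in \ref{important}, with $B=V(z)$. Then for every host of $g$, its set of terminals either meets $Y_0$, or is not linked to $V(z)\setminus Y_0$ in $\Gamma\setminus Y_0$.

We will use the following observation. If $e\in Q$, and a set $S$ separates some end of $e$ that is not in $S$ from $V(z)$ in $\Gamma$, then there exists $X\subseteq Q\setminus\{z\}$ with $e\in X$ and $\partial X\subseteq S$. (Take all patches with an end in the corresponding component of $\Gamma\setminus S$.)

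Let $\mac H$ be the set of all $\kappa$-hulls in $Q\setminus\{z\}$ of large patches, that have fewer than $\theta$ roots. By \ref{anchor}, the members of $\mac H$, over all $Q_n$, form a wqo.
\\
\\
(2) {\em If $g$ is big, there is a new stage, with $a$ replaced by $\theta-1$, and with the following property. Every patch $e$ of it with at least $\theta$ ends is a patch of the old stage, and there is no recolouring $\psi$ from ends of $e$ to ends of $g$ that respects the set of names of the new roots, with $|\dom\psi|\le N(g)$ and $g\le_\psi e$.}
\\
\\
In each $Q$, contract the maximal members of $\mac H$, and add to the roots those vertices of $Y_0$ that are still ends. This gives a stage. Suppose that $e,\psi$ are as in the statement. If $c\in\dom\psi$ is a root, then $c=\psi(c)$ is the name of an end of $g$, and so $c\in R_0$. Thus $(e,\psi)$ is a host whose set of terminals is disjoint from $Y_0$. Consequently there is a set $S\supseteq Y_0$ with $|S|\le y+m$ that separates some terminal not in $S$ from $V(z)$. By the observation and $(*)$, $e\ne z$ and the $\kappa$-hull of $e$ in $Q\setminus\{z\}$ belongs to $\mac H$. But then $e$ was contracted, a contradiction. This proves (2).

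\bigskip

Now we assume that $g$ is small, with $d\ge1$ ends. Let $\mu(X)=|\partial X\setminus Y_0|$. Each host $f$ of $g$ belongs to a set $X\subseteq Q\setminus\{z\}$ with $\mu(X)<d$: if $V(f)$ meets $Y_0$ we can take $X=\{f\}$, and otherwise we use the observation. Let $\mac X$ be the set of maximal members of the set of $\mu$-hulls in $Q\setminus\{z\}$ of the hosts of $g$. The members of $\mac X$ are disjoint, and each $X\in\mac X$ satisfies $\mu(X)<d$, and hence $\kappa(X)<\theta$ by $(*)$.

Let $A$ be the union of the maximal members $P$ of $\mac H$ such that $Y_0$ meets $V(P)\setminus b(P)$. There are at most $y$ of them. Every member $P$ of $\mac H$ not included in $A$ is disjoint from $A$, and satisfies $Y_0\cap V(P)\subseteq b(P)$.
\\
\\
(3) {\em If $X\in\mac X$ and $e\in X\setminus A$ is large, then the $\kappa$-hull $P$ of $e$ in $Q\setminus\{z\}$ belongs to $\mac H$, and $P\subseteq X\setminus A$.}
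\\
\\
Since $\kappa(P)\le\kappa(X)<\theta$, we have $P\in\mac H$, and so $P\cap A=\emptyset$. Let $\lambda(T)=|b(T)\setminus Y_0|$. Thus $\lambda(T)-\mu(T)$ is the number of roots in $V(T)\setminus(\partial T\cup Y_0)$, and this does not decrease when $T$ is enlarged. Since $X$ is a $\mu$-hull, $\mu(X\cup P)\ge\mu(X)$, and so $\lambda(X\cup P)\ge\lambda(X)$. Consequently $\lambda(X\cap P)\le\lambda(P)$. Every vertex of $Y_0$ in $b(X\cap P)$ belongs to $b(P)$, and so $\kappa(X\cap P)\le\kappa(P)$. Since $P$ is a $\kappa$-hull, it follows that $P\subseteq X$. This proves (3).
\\
\\
(4) {\em If $g$ is small, with $d$ ends, there is a new stage with the same value of $a$, with the following property. Every patch $f$ of it with at least $d$ ends is a patch of the old stage (apart from isolated apex vertices), and $g\not\preceq f$ for every listing of the ends of $f$.}
\\
\\
Let $Y=Y_0\cup R\cup b(A)$; its size is at most $y+(y+1)\theta$. For each $X\in\mac X$, let $U=X\setminus A$. Then $b(U)\setminus Y\subseteq \partial X\setminus Y_0$, and so $|b(U)\setminus Y|<d$. Contract, for the moment, the maximal members of $\mac H$ included in $U$. By (3) no large patch remains in $U$; and every vertex of $Y\cap V(U)$ is still an end. Now take the hulls in $U$ of all its patches, for the function $|b(T)\setminus Y|$, and call the maximal ones {\em parts}. By \ref{hulls}, the parts partition $U$; and each part $T$, with $Y$ deleted, is a free patch with set of ends $b(T)\setminus Y$, of size less than $d$. By \ref{bounded}, the parts, with roots $b(T)\cup(Y\cap V(T))$, form a wqo.

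For each $v\in Y$, add a new apex vertex $v^*$ (corresponding members of the sets $Y$ in different $Q_n$ give the same apex vertex). Make a new system from $Q$ as follows. Delete $A$. Replace each part $T$ by one patch, with set of ends $b(T)\setminus Y$, in which each $v\in Y\cap V(T)$ is replaced by $v^*$. Retain all the other patches, and take as roots the members of $Y$ that are ends of retained patches. The new patches are free, form a wqo, and have fewer than $d$ ends. No host of $g$ is retained.

It remains to check that the new sequence is bad. The pieces $A$ form a wqo, by \ref{bounded} applied after contracting their members from $\mac H$; so we may assume that they form an increasing sequence. Suppose that one new system is $\preceq$ a later one. By identifying each $v^*$ with $v$, we obtain a model of the first $Q\setminus A$ in the second, in which the branch set of each vertex of $Y\cap V(Q\setminus A)$ contains the corresponding vertex. Since $Y$ includes $R$ and $b(A)$, we can combine this with the model of the first $A$ in the second, contradicting that $Q_1,Q_2,\ldots$ is bad. This proves (4).

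\bigskip

By repeating this, we obtain an infinite sequence of stages. Suppose first that (2) is used infinitely often. Let $K_1,K_2,\ldots$ be the corresponding patches $g$, and let $F_n$ be the set of names of the roots just after $K_n$ is excluded. For $n<n'$, the gadget $K_{n'}$ is big at its own stage. Since $a$ never decreases, and neither (2) nor (4) creates a patch with more ends than the new value of $a$, this gadget is one of the patches $e$ described in (2) for $K_n$. Its ends with names in $F_n$ have kept their names, and no other end has been given one of these names. So $K_1,K_2,\ldots$ and $F_1,F_2,\ldots$ contradict \ref{colourthm}.

Hence from some point on, only (4) is used, and $a$ is constant. Let $d\le a$ be maximum such that patches with $d$ ends are excluded infinitely often. From some later point on, no new patch with $d$ ends is created. The patches with $d$ ends that are excluded after that point all belong to one stage, and by (4) they form a bad sequence, a contradiction. This proves \ref{nostage}.~\bbox

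\noindent{\bf Proof of \ref{mainthm}.}\ \ By~\cite{GM5}, there exists $w$ such that every finite graph with no $H$ minor has tree-width at most $w$. Let $G$ be as in \ref{mainthm}. A maximal set of disjoint finite subgraphs of $G$ with an $H$ minor is finite; let $S$ be the union of their vertex sets. Then $G$, with the edges inside $S$ removed and with $S$ as its set of colours, has type $(w,\rho)$. By \ref{decomp}, $G$ is the union of a system whose patches are single vertices, single edges and gadgets of type $(w,\rho)$. A bad sequence of such graphs would give a stage, with no roots, $Z=\emptyset$ and $a=2$, contrary to \ref{nostage}. This proves \ref{mainthm}.~\bbox

\section{Paths, and minor-closed classes}

\noindent{\bf Proof of \ref{paths}.}\ \ In a connected graph whose paths have bounded length, every two longest paths meet; so deleting one of them shortens the longest path. Hence, by induction on $k$, a connected graph with no $k$-vertex path has rank less than $k$. If $G$ does not contain infinitely many disjoint $k$-vertex paths, then we can destroy all such paths by deleting finitely many vertices, and so $G$ has rank at most $k$. The result follows from \ref{mainthm}, taking $H$ to be the $k$-vertex path. This proves \ref{paths}.~\bbox

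\noindent{\bf Proof of \ref{classes}.}\ \ Let $\mac C$ be such a class. The paths in its members have bounded length, so by a theorem of Ding~\cite{ding}, $\mac C$ is well-quasi-ordered by the subgraph relation. Hence it is a finite union of sets that are directed under this relation. For each of these sets, take the union of a cofinal chain. This gives finitely many countable graphs, none containing infinitely many disjoint $k$-vertex paths, such that $\mac C$ is the class of their finite minors. The result follows from \ref{paths} and Higman's lemma. This proves \ref{classes}.~\bbox

Consequently, if a minor-monotone graph parameter is unbounded on the disjoint unions of $k$-vertex paths, for some $k$, then there are only finitely many minimal minor-closed classes on which it is unbounded; for all of them, with at most one exception, are covered by \ref{classes}. In the language of~\cite{ppt}, every such parameter has a finite universal obstruction.

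It seems likely that \ref{mainthm} is true without any hypothesis about rank, and this would extend both \ref{gmt} and \ref{thomasthm}. We have not proved it, and there are two obstacles. First, the signature in \ref{code} grows with $\rho$, so to handle all rayless graphs we would need another proof of \ref{colourthm}. Second, a graph with rays may contain infinite planar strips, and these give patches that are not free; so we would also need a version of \ref{bounded} for such patches.

\end{document}
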